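# Three-Charge Supergravity Supertubes of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give in closed form the (1/8)-supersymmetric supergravity solution for any number of supertubes of three species, with arbitrary disjoint profiles and charge densities, and determine exactly when it is causal. Two conditions are necessary and sufficient: a local bound on the angular momentum of each tube, and positivity of an integral operator on the profiles. The second is automatic for one or two species. For three it is not: there are solutions with positive warp factors in which every tube is under-rotating and yet closed timelike curves are present.

## 1 Introduction

A supertube is a tubular brane that carries two charges and is held open by angular momentum [1]. Emparan, Mateos and Townsend found the supergravity fields of circular supertubes, and showed that a tube of radius $R$ produces closed timelike curves (CTCs) exactly when it violates the bound $J^2\le R^2Q_1Q_2$ [2]. Their solution was soon extended to arbitrary profiles [3, 4].

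With four non-compact transverse directions there are three mutually supersymmetric charges, and hence three species of supertube. Tubes of different species do not simply superpose, because their dipole fields source one another's charges. Bena and Warner reduced this problem to nested Green function integrals over $\mathbb E^4$ [5]. Explicit solutions with all three dipoles are known for round profiles [5, 6, 7]. The closest result for arbitrary profiles is that of Niehoff, Vasilakis and Warner [8], whose six-dimensional solutions have two dipoles and two-body interaction terms.

Less is known about causality. The conditions that must hold at a tube are understood, but the global condition is usually checked numerically [9, 10]. For bubbling solutions on a Gibbons–Hawking base, Ávila, Ramírez and Ruipérez conjectured that CTCs are absent exactly when a certain matrix is positive. They also gave numerical evidence that it suffices to impose the local conditions and positivity of the warp factors [11] (see also [12]).

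This paper extends both the solution of [2] and its sharp causality bound to arbitrary collections of disjoint supertubes in $\mathbb E^4$, with no spatial symmetry. All the integrals over $\mathbb E^4$ can be done, including the one that couples three dipoles, leaving integrals of rational functions along the profiles. We then prove a necessary and sufficient condition on the sources for the absence of CTCs. It involves an operator modelled on the matrix of [11]. Finally, we show that this condition cannot be replaced by positivity of the warp factors: three species of tubes can violate causality collectively.

## 2 Supertube Sources

We first recall the BPS equations of $U(1)^3$ five-dimensional supergravity on a flat base [5], in the conventions of [10]. Throughout, $(I,J,K)$ is a permutation of $(1,2,3)$. The metric is
$$ds^2=-P^{-4/3}(dt+k)^2+P^{2/3}\,dx\cdot dx,\qquad P=(Z_1Z_2Z_3)^{1/2}.\tag{2.1}$$
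The scalars are $P^{2/3}/Z_I$ and the field strengths are $\Theta^I-d[(dt+k)/Z_I]$. These fields form a (1/8)-supersymmetric solution if the $\Theta^I$ are closed and self-dual on $\mathbb E^4$ and
$$\Delta Z_I=*(\Theta^J\wedge\Theta^K),\qquad dk+*dk=\sum_IZ_I\Theta^I .\tag{2.2}$$

Identify points and 1-forms with quaternions, $x=x^ae_a$ with $e_0=1$, so that $p\cdot q=\mathrm{Re}(\bar pq)$. Set
$$D=\bar e_a\partial_a,\qquad \bar D=e_a\partial_a,\qquad D\bar D=\bar DD=\Delta .$$
Choose the orientation in which $\Omega^i=dx^0\wedge dx^i-\frac12\epsilon_{ijl}\,dx^j\wedge dx^l$ is self-dual, and represent a self-dual form by the imaginary quaternion with the same components. The real part of $Dk$ is then $\partial\cdot k$ and its imaginary part is $dk+*dk$. In the gauge $\partial\cdot k=0$ the equations read
$$\bar D\theta^I=0,\qquad \Delta Z_I=2\,\theta^J\cdot\theta^K,\qquad Dk=\sum_IZ_I\theta^I,\tag{2.3}$$
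with $\theta^I$ imaginary.

The sources lie on a finite union $\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_3$ of disjoint, smooth, embedded closed curves. The curves in $\Gamma_I$ are the tubes of species $I$. Each of them carries a constant dipole charge $n>0$, which sources $\theta^I$, and two smooth positive charge densities $\rho_J,\rho_K$. Thus $\rho_I$ is a function on $\Gamma_J\cup\Gamma_K$. We write $u=nT$, where $T$ is the unit tangent. Integrals along curves are taken with respect to arc length.

## 3 Supergravity Multi-Tubes

For distinct source points $y_i$, with $u_i=u(y_i)$, define
$$x_i=x-y_i,\qquad p_i=x_i^{-1},\qquad G_i=|x_i|^{-2},\qquad y_{ij}=y_i-y_j,\qquad G_{ij}=|y_{ij}|^{-2},$$
$$a_i=p_iu_i,\qquad \theta_i=D(G_iu_i)=-2G_ia_i .$$
The first equation in (2.3) is solved by
$$\theta^I=DA^I,\qquad A^I=\int_{\Gamma_I}\frac{u(y)}{|x-y|^2}.\tag{3.1}$$
Here $\theta^I$ is imaginary because the curves are closed.

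For the other two equations we need three identities. The first two are star-triangle relations of the kind familiar from instanton propagators [13], and similar two-body terms occur in [8]. We use
$$\partial_bp_i=-p_ie_bp_i,\qquad e_bqe_b=-2\bar q,\qquad \bar e_bqe_b=4\,\mathrm{Re}\,q,\qquad \bar e_b\,\mathrm{Re}(e_bq)=q .$$

These rules give $\Delta a_i=-4G_ia_i$ and $\partial_ba_1\cdot\partial_ba_2=4(p_1\cdot p_2)(a_1\cdot a_2)$. Since $|p_1-p_2|^2=G_1G_2/G_{12}$, it follows that
$$\Delta\left(-2G_{12}\,a_1\cdot a_2\right)=2\,\theta_1\cdot\theta_2 .\tag{3.2}$$
Next, $D\bar p_1=2G_1$ implies $D(G_2\bar p_1)=-2G_1G_2\,p_2y_{21}$, so
$$h_{12}\equiv G_2\,\bar p_1y_{21}^{-1}u_2\qquad\text{satisfies}\qquad Dh_{12}=G_1\theta_2 .\tag{3.3}$$

The third identity couples three dipoles. From
$$D(G_1x_3)=2G_1-2G_1p_1y_{13},\qquad D(a_2\cdot a_3)=-a_2\bar a_3p_2-a_3\bar a_2p_3,$$
and $1-p_2x_3=p_2y_{32}$, we find
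$$D\left[G_1(a_2\cdot a_3)\,x_3y_{13}^{-1}u_1\right]=(a_2\cdot a_3)\,\theta_1+G_1\,a_2\bar a_3\,p_2y_{32}y_{13}^{-1}u_1 .\tag{3.4}$$
The last term can be split using
$$\bar x_2\,y_{32}\,\bar y_{13}=\bar x_3\,y_{32}\,\bar y_{12}-|y_{23}|^2\,\bar x_1 .$$
This holds because both sides have the same coefficient of $\bar x$ and agree at $x=y_3$. After multiplication by $G_{23}$, the last term of (3.4) becomes
$$\tfrac12G_{13}\,\theta_2\bar a_3a_1-\tfrac12G_1\theta_2C_{123},\qquad C_{123}\equiv G_{13}G_{23}\,\bar u_3y_{32}\bar y_{12}u_1 .$$
Since $C_{123}$ is independent of $x$, the second piece is cancelled by (3.3). Thus
$$h_{123}\equiv G_{23}G_1(a_2\cdot a_3)\,x_3y_{13}^{-1}u_1+\tfrac12h_{12}C_{123}\tag{3.5}$$
satisfies $Dh_{123}=G_{23}(a_2\cdot a_3)\theta_1+\frac12G_{13}\theta_2\bar a_3a_1$. Summing over the six orderings gives
$$D\sum_{\rm perms}h_{ijl}=3\sum_{\rm cyclic}G_{23}(a_2\cdot a_3)\,\theta_1 .\tag{3.6}$$

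By (3.2), (3.3) and (3.6), the system (2.3) is solved away from $\Gamma$ by (3.1) and
$$Z_I=1+\int_{\Gamma_J\cup\Gamma_K}\frac{\rho_I(y)}{|x-y|^2}-2\int_{y_1\in\Gamma_J}\int_{y_2\in\Gamma_K}G_{12}\;a_1\cdot a_2 ,\tag{3.7}$$
$$k=\sum_IA^I+\sum_I\int_{y_1\in\Gamma_J\cup\Gamma_K}\int_{y_2\in\Gamma_I}\rho_I(y_1)\,h_{12}-\frac23\int_{\Gamma_1}\!\int_{\Gamma_2}\!\int_{\Gamma_3}\sum_{\rm perms}h_{ijl}.\tag{3.8}$$
In the last term $y_i$ runs over $\Gamma_i$. This is the multi-tube solution. It is asymptotically flat, since $Z_I\to1$ and $k\to0$ at infinity.

## 4 Dipole Structure and Closed Timelike Curves

Let $d$ be the distance to $\Gamma$, and $\ell=\log(1/d)$. Near $\Gamma_I$ the fields $Z_I,\theta^J,\theta^K$ are smooth. Up to smooth terms, $Z_J$, $Z_K$ and $k$ have the form $\int_{\Gamma_I}F(x,y)/|x-y|^2$ with $F$ smooth. Such an integral equals $\pi F(y,y)/d+O(\ell)$, where $y$ is the nearest point of the curve.

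To find $F(y,y)$ for $I=1$, set $x=y_1$ in the coefficient of $G_1$. The kernel $h_{j1}$ gives $G_{1j}u_1$. The sum $h_{123}+h_{132}$ gives $2G_{23}(a_2\cdot a_3)u_1$, the sum $h_{213}+h_{312}$ gives half as much, and the other kernels $h$ give zero. Hence, near $\Gamma_I$,
$$Z_J=\frac{\pi\rho_J}{d}+O(\ell),\qquad Z_K=\frac{\pi\rho_K}{d}+O(\ell),\qquad k=\frac{\pi Z_I\,u}{d}+O(\ell).\tag{4.1}$$

We call the solution *non-degenerate* if each $Z_I$ is positive on all of $\mathbb E^4\setminus(\Gamma_J\cup\Gamma_K)$. The metric is then smooth and Lorentzian away from the tubes, and a curve is timelike when $|dt+k|>P|dx|$. If a loop in $\mathbb E^4\setminus\Gamma$ has $\oint k>\oint P|dx|$, it lifts to a CTC with $dt+k=(P+c)|dx|$ for a suitable constant $c>0$. The absence of CTCs therefore requires
$$\oint k\le\oint P\,|dx|\qquad\text{for every loop.}\tag{4.2}$$
Conversely, $g^{tt}=-P^{-2/3}(P^2-|k|^2)$, so the spacetime is stably causal if $|k|<P$ everywhere [9].

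Condition (4.2) implies the *local bound*
$$\sigma\equiv\frac{\rho_J\rho_K}{n^2}-Z_I\ \ge0\qquad\text{on }\Gamma_I,\quad I=1,2,3.\tag{4.3}$$
To see this, suppose that $\sigma<0$ on an arc. Take a loop that follows the arc at distance $d$, moves out radially, and returns at a fixed distance. By (4.1) the first part contributes a positive multiple of $1/d$ to $\oint(k-P|dx|)$, while the rest contributes $O(\ell)$.

Equality in (4.3) is the supertube regularity condition of [10]. For a single uniform circle, with $Q_I=2\pi R\rho_I$ and $J=2\pi nR^2$, (4.3) is the bound $J^2\le R^2Q_1Q_2$ of [2].

The remaining condition is non-local. Define a self-adjoint operator on $L^2(\Gamma_J\cup\Gamma_K)$ by
$$(M_I\psi)(y)=\frac{\rho_I(y)}{n^2}\,\psi(y)-\int_{\Gamma_K}\frac{\psi(y')}{|y-y'|^2}\qquad(y\in\Gamma_J),\tag{4.4}$$
and by the same formula with $J\leftrightarrow K$. We write $M_I>0$ if its spectrum is strictly positive. Our main result is the following.

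> *For the solution (3.1), (3.7), (3.8), these three statements are equivalent:*
>
> *(a) It is non-degenerate and has no CTCs.*
>
> *(b) It is non-degenerate and $Z_1Z_2Z_3-|k|^2\ge\max_IZ_I$ on $\mathbb E^4\setminus\Gamma$.*
>
> *(c) The local bound (4.3) holds, and $M_I>0$ for one value of $I$.*
>
> *When they hold, $M_I>0$ for all three values of $I$.*

The proof occupies the next two sections. We first note three consequences.

**One or two species.** If $\Gamma_K$ is empty then $M_I$ is multiplication by a positive function. So the local bound is the exact criterion for any number of tubes of at most two species, whatever their shapes.

**Three round tubes.** Take unit circles $y=q_Ie^{\alpha e_1}$, with $u=nye_1$ and all densities equal to a constant $\rho$. Let $H_I=\int_{\Gamma_I}|x-y|^{-2}$, and choose the circles equidistant, so that $H_J$ takes the same constant value $H$ on each of the other two. Now $a_i=n(p_ix-1)e_1$, and writing $-2a_1\cdot a_2=|a_1-a_2|^2-|a_1|^2-|a_2|^2$ gives
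$$Z_I=1+(\rho-n^2H)(H_J+H_K)+n^2|x|^2H_JH_K .$$
This is the known Gibbons–Hawking form [7]. The local bound becomes $|\rho-n^2H|\ge n$, which has two branches. The lowest eigenvalue of $M_I$ is $\rho/n^2-H$, so (a) holds exactly when $\rho\ge n^2H+n$.

**Angular momentum.** The rescaling $u\to\Lambda u$, $\rho_I\to\Lambda^2\rho_I$ fixes $M_I$ and sends $\sigma$ to $\Lambda^2(\sigma+1)-1$. It therefore preserves (c) for $\Lambda\ge1$. Letting $\Lambda\to\infty$ in (b), we find that every causal solution obeys
$$\Big|k-\sum_IA^I\Big|^2\le\prod_I(Z_I-1).\tag{4.5}$$
At infinity $Z_I-1\sim Q_I/|x|^2$ and $k-\sum A^I\sim x\mathcal J/|x|^4$, where $\mathcal J$ is the angular momentum generated by the interactions between tubes. Thus $|\mathcal J|^2\le Q_1Q_2Q_3$, which is the bound obeyed by the BMPV black hole [14].

## 5 Causality: Maximum Principles

We now derive two inequalities of Bochner type for a non-degenerate solution. To allow for changes of the time coordinate, let $\hat k=k-\nabla\phi$.

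Fix a point off $\Gamma$ and a constant unit quaternion $e$ such that $\hat k=|\hat k|e$ there. Define
$$\zeta_I=\frac{DZ_I}{Z_I},\qquad \vartheta_I=\frac{Z_I\theta^I\bar e}{P},\qquad \zeta=\sum_I\zeta_I,\qquad\vartheta=\sum_I\vartheta_I .$$
The system (2.3) is invariant under $Z_I\to c_IZ_I$, $\theta^I\to(c/c_I)\theta^I$, $k\to ck$, with $c^2=c_1c_2c_3$. We may therefore compute with $Z_I=1$ at the chosen point.

Let $\nu=D(\hat k\cdot e)$ and $w=\mathrm{Im}(\hat k\bar e)$. Because $w$ has three components, $|Dw|^2\le3|\nabla w|^2$. Using also $\Delta k=\sum(\bar DZ_I)\theta^I$, we have at the chosen point
$$\Delta Z_I=2\vartheta_J\cdot\vartheta_K,\qquad e\cdot\Delta\hat k=\sum_I\zeta_I\cdot\vartheta_I-e\cdot\nabla\Delta\phi,\qquad 3|\nabla w|^2\ge|\vartheta-\bar e\,\Delta\phi-\nu|^2 .\tag{5.1}$$

**A uniform lower bound.** We claim that *if $|k|\le P$ everywhere, then (b) holds.*

Set $\phi=0$ and $U=Z_1Z_2-|k|^2/Z_3$. At the chosen point let $s=|k|$ and
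$$\alpha=\zeta_1+\zeta_2-s(\vartheta_1+\vartheta_2),\qquad\beta=\vartheta_1+\vartheta_2+s\zeta_3-2\nu .$$
Then $U=1-s^2$ and $DU=\alpha+s\beta$. Since $|\nabla k|^2=|\nu|^2+|\nabla w|^2$, (5.1) gives
$$\Delta U\le2(\zeta_1-s\vartheta_2)\cdot(\zeta_2-s\vartheta_1)+2\vartheta_3\cdot(\vartheta_1+\vartheta_2-s\zeta_3)-2|\nu-s\zeta_3|^2-\tfrac23|\vartheta-\nu|^2 .$$
The first term is at most $\frac12|\alpha|^2$. The other three add up to
$$-\tfrac12|\beta|^2-\tfrac16|2\vartheta_3-\vartheta_1-\vartheta_2+3s\zeta_3-2\nu|^2 .$$
Hence, where $U>0$,
$$2U\Delta U\le(1-s^2)(|\alpha|^2-|\beta|^2)=|DU|^2-|s\alpha+\beta|^2,\tag{5.2}$$
and so $\Delta\sqrt U\le0$. At a zero of $U$ the mean value inequality is trivial, so $\sqrt U$ is superharmonic on all of $\mathbb E^4\setminus\Gamma$.

Now define $B>0$ by
$$B^2=\int_\Gamma\frac1{|x-y|^2}.\tag{5.3}$$
For $\epsilon>0$, the superharmonic function $\sqrt U+\epsilon B^2$ diverges at $\Gamma$ and tends to 1 at infinity, so it is at least 1. Thus $U\ge1$, which says that $P^2-|k|^2\ge Z_3$. Permuting the labels proves the claim.

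**An inequality at a point of contact.** Let $v=|\hat k|-P$ and $W=P^{2/3}$, and define
$$b=\vartheta-\tfrac12\zeta,\qquad \xi_I=\zeta_I+\vartheta_I,\qquad\chi=\tfrac12\sum_{I<J}|\xi_I-\xi_J|^2 .$$
Suppose that $\hat k\neq0$ at the chosen point. There
$$\Delta|\hat k|=e\cdot\Delta\hat k+\frac{|\nabla w|^2}{|\hat k|},\qquad\Delta P=\sum_{I<J}\vartheta_I\cdot\vartheta_J-\tfrac12\sum_I|\zeta_I|^2+\tfrac14|\zeta|^2 .$$
The second relation can be rewritten as $3\left(\sum\zeta_I\cdot\vartheta_I-\Delta P\right)=\chi-|b|^2$. Since $\nu=Dv+\frac12\zeta$, (5.1) yields
$$3\Delta v\ge\chi-|b|^2+\frac{|b-\bar e\,\Delta\phi-Dv|^2}{|\hat k|}-3e\cdot\nabla\Delta\phi .$$
Apply $|q|^2/|\hat k|\ge2b\cdot q-|b|^2|\hat k|$ to the third term. Note that $b\cdot\bar e=-e\cdot\nabla\log P$, because the $\theta^I$ are imaginary. Restoring the scale, we obtain
$$3\Delta v+2b\cdot Dv+|b|^2v-P\chi\ \ge\ \mathcal R\equiv-3W\,e\cdot\nabla\!\left(\frac{\Delta\phi}{W}\right).\tag{5.4}$$

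The coefficient $b$ may diverge at the tubes, but it is controlled by $\chi$. Indeed,
$$\chi\ge\left|\xi_I-\tfrac12(\xi_J+\xi_K)\right|^2=\left|b+\tfrac32(\zeta_I-\vartheta_J-\vartheta_K)\right|^2,$$
and $\zeta_I,\vartheta_J,\vartheta_K$ are bounded near $\Gamma_I$ by (4.1). Outside a neighbourhood of $\Gamma$, both $b$ and $\chi$ are bounded. So $|b|^2\le2\chi+C_0$ everywhere, with $C_0$ independent of $e$ and $\phi$.

Suppose now that $v/B$ attains a positive maximum $m\le m_0$ at a point off $\Gamma$. Let $\gamma=|\nabla\log B|$. Since $B^2$ is harmonic, $\Delta B=-\gamma^2B$. At the maximum, $|Dv|=\gamma v$ and $\Delta v\le-\gamma^2v$, so (5.4) gives
$$\mathcal R\le2(|b|^2-\gamma^2)v-P\chi\le2(C_0-\gamma^2)v+(4v-P)\chi .$$
Near $\Gamma$ we have $B\sim d^{-1/2}$ and $P\sim d^{-1}$, so $4v\le4m_0B\le P$. Elsewhere $\chi$ is bounded. Therefore
$$\mathcal R\le(C-2\gamma^2)\,v\qquad\text{at the maximum.}\tag{5.5}$$
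The constant $C$ depends on the sources and on $m_0$, but not on $\phi$. Note also that $\gamma\sim1/(2d)$ near $\Gamma$.

We shall need (5.5) when $\phi$ is only in $W^{3,p}_{\rm loc}$ off $\Gamma$, with $p>4$. Then (5.4) holds almost everywhere, and (5.5) holds with $\mathcal R$ replaced by any continuous lower bound for it. Otherwise $v-mB$ would be strictly subharmonic near its maximum.

## 6 Causality: The Exact Bound

It is clear that (b) implies (a). We prove that (b) is stable under deformations, deduce that it is equivalent to (c), and finally show that (a) implies (b).

**Deformations.** *Fix the profiles. Let the dipole charges and densities depend affinely on a parameter $\tau$ in an interval, with $n>0$ and $\sigma\ge0$ throughout. If the densities are positive and (b) holds for one value of $\tau$, then the same is true for every value.*

The set of such $\tau$ is closed. At a limit point the densities and the $Z_I$ are non-negative. The inequality in (b) persists, as does its consequence $Z_JZ_K\ge1$, so $Z_I>0$ off $\Gamma$. If $Z_I$ vanished at a point of $\Gamma_I$ then, being smooth and non-negative, it would be $O(d^2)$ along a normal line. As $Z_J=O(1/d)$, this contradicts $Z_IZ_J\ge1$. The limit is thus non-degenerate, and (4.3) shows that its densities are positive.

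The set is also open. Near a value $\tau_0$ in it, the densities stay positive and the solution stays non-degenerate, by (4.1). Take $\phi=0$. By (4.1) and (4.3), $v\le O(\ell)$ near $\Gamma$, so $v\le m_0B$ everywhere for some $m_0$. This $m_0$, and the constant $C$ in (5.5), can be chosen uniformly near $\tau_0$.

Choose $d_0$ such that $2\gamma^2>C$ for $d<d_0$. At $\tau_0$, (b) makes $v$ uniformly negative in the region $d\ge d_0$, and this persists for nearby $\tau$. If $v$ were positive anywhere, $v/B$ would attain a positive maximum with $0<d<d_0$. This contradicts (5.5), since $\mathcal R=0$. So $|k|\le P$, and (b) follows from section 5.

**A linear structure.** As in [11], the problem is linear in a suitable subset of the sources. Hold $\rho_3$ and $u$ fixed on $\Gamma_1\cup\Gamma_2$, which fixes $Z_3$ and $M_3$. Let $f$ be the function equal to $\rho_2$ on $\Gamma_1$ and to $\rho_1$ on $\Gamma_2$.

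By (3.7) and (3.8), $(Z_1,Z_2,k)$ depends affinely on $f$ and on the data $(u,\rho_1,\rho_2)$ on $\Gamma_3$. On $\Gamma_1\cup\Gamma_2$ we have
$$\sigma=M_3f-1-(\text{terms linear in the data on }\Gamma_3).\tag{6.1}$$
On $\Gamma_3$, $\sigma$ is independent of $f$ and is unchanged by a common rescaling of $(u,\rho_1,\rho_2)$.

The operator $M_3$ is a positive multiplication operator minus a compact operator with a smooth non-negative kernel. Its essential spectrum is positive, and replacing $\psi$ by $|\psi|$ does not increase $\langle\psi,M_3\psi\rangle$.

**(b) implies (c).** The local bound was shown to be necessary in section 4. Suppose that the bottom $\lambda$ of the spectrum of $M_3$ is not positive. It is then an eigenvalue, with a smooth eigenfunction $\psi\ge0$. Under $f\to f-\tau\psi$, with $\tau\ge0$, $\sigma$ changes by $-\tau\lambda\psi\ge0$. The deformation result would then force $f-\tau\psi$ to be positive for all $\tau\ge0$, which is impossible. So $M_3>0$, and likewise $M_1,M_2>0$.

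**(c) implies (b).** We use induction on the number of species present, starting from Minkowski space. We may choose the labels so that $M_3>0$ and $\Gamma_3$ is not empty: if a species is missing, $M_I$ is automatically positive for each species $I$ that is present.

Since $|a_i|^2=n^2G_i$, (3.7) says that $Z_3-1$ is the quadratic form of $M_3$ summed over the four components of $(x-y)^{-1}u(y)$. Hence $Z_3\ge1$.

Let $\psi=M_3^{-1}1$. It is the unique minimizer of $\langle\psi,M_3\psi\rangle-2\langle\psi,1\rangle$, so $\psi\ge0$. The equation $M_3\psi=1$ then shows that it is smooth and strictly positive. Consider two configurations:

- $\mathcal C_0$ is obtained by deleting $\Gamma_3$ and setting $f=2\psi$. By (6.1) it has $\sigma=1$, so it satisfies (b) by induction.
- $\mathcal C_1$ is obtained from the given configuration by doubling the densities on $\Gamma_3$ and adding $L\psi$ to $f$.

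For large $L$, $\mathcal C_1$ has $\sigma>0$ on $\Gamma$. It also has $Z_1>0$ on $\Gamma_1$, because $Z_1$ grows with $L$ unless $\Gamma_2$ is empty, in which case $Z_1\ge1$. The same applies to $Z_2$ on $\Gamma_2$. By (4.1), in a neighbourhood of $\Gamma$ its fields therefore lie in the convex set
$$Z_1>0,\qquad Z_2>0,\qquad |k|^2\le Z_1Z_2Z_3 .\tag{6.2}$$

Now let $\mathcal C_\tau=(1-\tau)\mathcal C_0+\tau\mathcal C_1$, for $0<\tau\le1$. It has $\sigma>0$, and by convexity it obeys (6.2) in the same neighbourhood. Outside that neighbourhood, $\mathcal C_0$ obeys (6.2) with a uniform margin. So $\mathcal C_\tau$ obeys (6.2) everywhere for small $\tau$, and satisfies (b) by section 5.

The deformation result gives (b) for $\mathcal C_1$. Since $\sigma\ge0$ on the segment from $\mathcal C_1$ to the given configuration, it gives (b) for the latter too.

**(a) implies (b).** We must show that, in the absence of CTCs, the particular gauge (3.8) satisfies $|k|\le P$. Let $\mathcal A$ be the closed convex set of functions $\phi\in L^4(\mathbb E^4)$, with $\nabla\phi\in L^2$, such that
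$$|k-\nabla\phi|\le P\qquad\text{almost everywhere.}\tag{6.3}$$

This set is not empty. Take the supremum of $\int(k-P|dx|)$ over paths in $\mathbb E^4\setminus\Gamma$ from a base point to $x$. By (4.2) this is a finite, locally Lipschitz function of $x$, and it obeys (6.3). Choose $r_0$ such that $P-|k|\ge\frac12$ for $|x|\ge r_0$. In that region, truncate the function between $\pm\max(N-|x|/2,0)$, with $N$ so large that nothing changes at $|x|=r_0$. The result obeys (6.3) and has compact support. Near $\Gamma$, (6.3) forces $\nabla\phi=O(1/d)$ and $\phi=O(\ell)$. As $\Gamma$ has codimension three, the function lies in $\mathcal A$.

Let $\phi_*$ minimize $\int|\nabla\phi|^2$ on $\mathcal A$. We show that $\phi_*=0$, using the resolvent method of Brezis and Stampacchia [15]. For $\mu>0$, let $\phi$ be the unconstrained minimizer of
$$\int|\nabla\phi|^2+\mu W(\phi-\phi_*)^2,\qquad\text{so that}\qquad\Delta\phi=\mu W(\phi-\phi_*).\tag{6.4}$$
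The weight $W$ is bounded below by a positive constant. It is $O(d^{-2/3})$ near $\Gamma$, and so is locally in $L^p$ for $p<9/2$. Elliptic regularity then shows that $\phi$ is $C^1$ on all of $\mathbb E^4$, that $\nabla\phi\to0$ at infinity, and that $\phi\in W^{3,p}_{\rm loc}$ off $\Gamma$ for every finite $p$.

For $0\le\tau\le1$ set
$$v_\tau=|k-\tau\nabla\phi|-P,\qquad m(\tau)=\sup\frac{\max(v_\tau,0)}{B}.$$
The local bound follows from (a), so $v_\tau\le O(\ell)$ near $\Gamma$. Also $v_\tau<0$ outside a fixed ball. Hence $m(\tau)$ is continuous, and it is attained off $\Gamma$ whenever it is positive.

Apply (5.4) with $\tau\phi$ in place of $\phi$. By (6.4) and the convexity of the norm,
$$\mathcal R=3\mu W\,e\cdot\left[(k-\tau\nabla\phi)-(k-\tau\nabla\phi_*)\right]\ge3\mu W\left[v_\tau-(1-\tau)v_0\right].\tag{6.5}$$
Fix $m_0>2m(0)$, which does not depend on $\mu$. Then choose $\mu$ such that $\frac32\mu\inf W>C$, with $C$ as in (5.5).

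If $m(\tau)=m_0$, then (6.5) gives $\mathcal R\ge\frac32\mu Wv_\tau$ at the maximum, contradicting (5.5). By continuity, $m(1)<m_0$. If $m(1)$ were positive, (6.5) with $\tau=1$ would again contradict (5.5). So $v_1\le0$, which means that $\phi\in\mathcal A$.

The minimizing properties of $\phi$ and $\phi_*$ now force $\phi=\phi_*$. By (6.4) this function is harmonic, and being in $L^4$ it vanishes. Thus $|k|\le P$, and (b) follows from section 5. This completes the proof.

## 7 Causality: A Collective Violation

One might suspect that $M_I>0$ serves only to keep the warp factors positive. This is not so:

> *There are non-degenerate solutions, sourced by finitely many supertubes, that have $\sigma>0$ on every tube and contain CTCs.*

By the main result, it suffices to find a non-degenerate solution with $\sigma>0$ for which
$$\langle n,M_3\,n\rangle=\int_{\Gamma_1\cup\Gamma_2}\rho_3-2\int_{\Gamma_1}\int_{\Gamma_2}\frac{n\,n'}{|y-y'|^2}<0 .\tag{7.1}$$
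We first do this with sources smeared on two nearby hypersurfaces, taking all $Z_I=Z$ and all $\theta^I=\theta$. We then resolve these sheets into tubes.

**Data on the unit sphere.** Let $z=\bar xe_1x\in\mathbb E^3$ be the Hopf map, and $R=|z|=r^2$ with $r=|x|$. From $\bar Dz_i=-2e_1xe_i$ it follows that a harmonic function $\Psi(z)$ is harmonic on $\mathbb E^4$, and that $e_i\,\partial\Psi/\partial z_i$ is annihilated by $\bar D$. For small $\epsilon$, take
$$\theta_0=e_2+\epsilon E,\qquad E=\nabla_z\frac{z_1}{R^3},\qquad Z_+=\frac1R-\epsilon E_2+\epsilon^2\left(\tfrac15+Y\right).$$
Here $Y(z)$ is a finite sum of decaying harmonic multipoles with no monopole term. Then $\bar D\theta_0=0$, and $Z_+$ is harmonic and positive for $r\ge\frac12$, with a positive limit at infinity.

On the sphere $r=1$, define $g=1+\frac13\partial_r\log|\theta_0|$. Up to terms of order $\epsilon^3$,
$$g=1-2\epsilon E_2-2\epsilon^2\left(|E|^2-2E_2^2\right),$$
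$$\partial_r\log\sqrt{Z_+}=-1+2\epsilon E_2+\epsilon^2\left[\tfrac15+\partial_R(RY)+2E_2^2\right].$$
On this sphere $|E|^2=1+3z_1^2$ and $E_2=-3z_1z_2$. The polynomial $6E_2^2-2|E|^2$ therefore has mean $\frac{18}5-4=-\frac25$. Since $\partial_R(RY)=-lY$ for a multipole of order $l$, we can choose $Y$ to cancel its non-constant part. We then fix $\epsilon$ so small that
$$g>0,\qquad g+\partial_r\log\sqrt{Z_+}=-\tfrac15\epsilon^2+O(\epsilon^3)<0 .\tag{7.2}$$

**A thin layer.** Near the sphere, let $F$ be the solution of $|\nabla F|=|\theta_0|$ that vanishes at $r=1$ and increases outwards. On the sphere, $\Delta F=3g|\theta_0|$. Let $\hat g$ be the $r$-independent extension of $g/|\theta_0|$. For small positive constants $c$ and $\lambda$, set
$$\eta=F/\lambda,\qquad\tilde Z=\eta^2+\lambda(c-\hat g\,\eta^3).$$
Let $\Sigma_-$ be the surface $\tilde Z=1$ near $\eta=-1$, and $\Sigma_+$ the surface $\tilde Z=Z_+$ near $\eta=\sqrt{Z_+}$. For small $\lambda$ they are smooth graphs over the sphere, and their normals make an angle $O(\lambda)$ with $\nabla F$. Set $\theta=\theta_0/\lambda$ in the layer between them, and $\theta=0$ elsewhere.

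In the layer,
$$\Delta\tilde Z=2|\theta|^2+\frac{2\eta}\lambda\left(\Delta F-3\hat g|\theta_0|^2\right)+O(1)=2|\theta|^2+O(1).$$
Define a continuous function $Z$ that equals 1 inside $\Sigma_-$, equals $Z_+$ outside $\Sigma_+$, and solves $\Delta Z=2|\theta|^2$ in the layer. The layer has width of order $\lambda$, so the maximum principle and rescaled gradient estimates give $Z-\tilde Z=O(\lambda^2)$ and $\nabla(Z-\tilde Z)=O(\lambda)$. Since $\tilde Z\ge\lambda c$, we have $\inf Z>0$ for small $\lambda$.

On crossing a sheet outwards, the normal derivative of $\sqrt Z$ drops by
$$|\theta|+g-\tfrac12c\,|\theta_0|+O(\lambda)\qquad\text{at }\Sigma_-,$$
$$|\theta|-\sqrt{Z_+}\left(g+\partial_r\log\sqrt{Z_+}\right)-\frac{c\,|\theta_0|}{2Z_+}+O(\lambda)\qquad\text{at }\Sigma_+ .$$
By (7.2), both drops exceed $|\theta|$ if first $c$ and then $\lambda$ is taken small enough.

Define the sources on $\Sigma=\Sigma_+\cup\Sigma_-$ by
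$$-\bar D\theta=4\pi^2\,j\,\delta_\Sigma,\qquad-\Delta Z+2|\theta|^2=8\pi^2\rho\,\delta_\Sigma .$$
The extra factor of two reflects the fact that two species carry each charge. The current $j$ has magnitude $|\theta|/4\pi^2$. It is tangent to $\Sigma$ and conserved, because $\theta$ is imaginary. The estimate on the drops says that
$$\rho^2>Z\,|j|^2\qquad\text{on }\Sigma .\tag{7.3}$$
Both $\rho$ and $|j|$ are of order $1/\lambda$, so for small $\lambda$
$$2\int_\Sigma\rho-2\int_\Sigma\int_\Sigma\frac{|j|\,|j'|}{|y-y'|^2}<0 .\tag{7.4}$$
We fix such a $\lambda$. The scaling symmetry of (2.3) lets us normalize $Z$ to 1 at infinity without affecting (7.3) or (7.4).

**From sheets to tubes.** Place species $I$ on a copy $\Sigma^I$ of $\Sigma$ dilated by $1+I\delta$, with the same $j$ and $\rho$ at corresponding points. For small $\delta>0$ these copies are disjoint. By (3.2) and Liouville's theorem, the smeared version of (3.7) equals
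$$1+\int_{\Sigma^J\cup\Sigma^K}\frac{\rho}{|x-y|^2}-\frac1{2\pi^2}\int\frac{\theta^J\cdot\theta^K}{|x-x'|^2}\,d^4x' .$$
This tends uniformly to $Z$ as $\delta\to0$. We can therefore fix $\delta>0$ such that $\inf Z_I>0$ and the analogues of (7.3) and (7.4) hold.

Next we approximate each current by loops, as in Smirnov's decomposition [16]. The flow of $j/|j|$ preserves the measure $|j|\,dS$. So the pair $(j\,dS,\,|j|\,dS)$ is exactly the integral, over starting points with this measure, of $(T\,ds,\,ds)/L$ along flow segments of length $L$. Replace this integral by a finite sum, and close each segment with an arc of bounded length, at a cost $O(1/L)$. A small perturbation within the three-dimensional sheet makes the loops smooth, embedded and disjoint.

This gives a sequence of finite collections of tubes with $u\,ds\to j\,dS$ and $n\,ds\to|j|\,dS$ weakly. On each tube we take both densities equal to $n\rho/|j|$. Sufficiently far along the sequence, the three required properties hold:

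1. The inequality (7.1) follows from (7.4), since the kernel is continuous on $\Sigma^1\times\Sigma^2$.
2. The function $Z_I$ converges uniformly on $\Sigma^I$, which is separated from its sources. So $\sigma=\rho^2/|j|^2-Z_I>0$, by (7.3).
3. The solution is non-degenerate. In (3.7), a source point $y$ close to $x$ contributes $n|x-y|^{-2}\left[\rho/|j|-O(|x-y|)\right]$, which is positive. Smoothly cutting off such points gives a lower bound on $Z_I$ that converges uniformly in $x$. For the sheets, the part cut off is uniformly small. Hence $\inf Z_I>0$ eventually.

These solutions are non-degenerate and violate (c), so they contain CTCs.

## 8 Discussion

We have obtained the supergravity fields of an arbitrary collection of disjoint supertubes in $\mathbb E^4$, and the exact condition on the sources for these fields to be causal. For one or two species this condition is a pointwise version of the bound of [2]. For three species one must add a single spectral inequality. In every case, a non-degenerate solution without CTCs is stably causal, with $t$ as a time function.

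In the solutions of section 7, $dt$ is timelike near every tube and near infinity, and the metric is regular away from the tubes. Their CTCs therefore escape both the test at the sources and the test of the warp factors. By the deformation result of section 6, no piecewise affine change of the charges that respects the local bound can connect them to a causal solution on the same profiles. This complements the probe argument of [2] and the shell arguments of [17, 18] against assembling a time machine. We have not estimated how many tubes are needed, nor determined whether a negative eigenvalue of $M_I$ appears as a ghost in their low-energy dynamics.

Our analysis assumes a flat base and disjoint profiles. It does not cover black rings, whose three dipoles lie on the same curve, or additional spinning sources in $k$. Nor does it decide the statements of [11], which concern ambipolar Gibbons–Hawking bases.

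## References

[1] D. Mateos and P. K. Townsend, *Supertubes*, hep-th/0103030.

[2] R. Emparan, D. Mateos and P. K. Townsend, *Supergravity supertubes*, hep-th/0106012.

[3] D. Mateos, S. Ng and P. K. Townsend, *Tachyons, supertubes and brane/anti-brane systems*, hep-th/0112054.

[4] O. Lunin and S. D. Mathur, *AdS/CFT duality and the black hole information paradox*, hep-th/0109154.

[5] I. Bena and N. P. Warner, *One ring to rule them all ... and in the darkness bind them?*, hep-th/0408106.

[6] H. Elvang, R. Emparan, D. Mateos and H. S. Reall, *Supersymmetric black rings and three-charge supertubes*, hep-th/0408120.

[7] O. Vasilakis and N. P. Warner, *Mind the gap: supersymmetry breaking in scaling, microstate geometries*, arXiv:1104.2641.

[8] B. E. Niehoff, O. Vasilakis and N. P. Warner, *Multi-superthreads and supersheets*, arXiv:1203.1348.

[9] P. Berglund, E. G. Gimon and T. S. Levi, *Supergravity microstates for BPS black holes and black rings*, hep-th/0505167.

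[10] I. Bena, N. Bobev, C. Ruef and N. P. Warner, *Supertubes in bubbling backgrounds: Born-Infeld meets supergravity*, arXiv:0812.2942.

[11] J. Ávila, P. F. Ramírez and A. Ruipérez, *One thousand and one bubbles*, arXiv:1709.03985.

[12] I. Bena and N. P. Warner, *Black holes, black rings and their microstates*, hep-th/0701216, section 6.5.

[13] L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, *Propagation functions in pseudoparticle fields*, Phys. Rev. D17 (1978) 1583.

[14] J. C. Breckenridge, R. C. Myers, A. W. Peet and C. Vafa, *D-branes and spinning black holes*, hep-th/9602065.

[15] H. Brezis and G. Stampacchia, *Sur la régularité de la solution d'inéquations elliptiques*, Bull. Soc. Math. France 96 (1968) 153.

[16] S. K. Smirnov, *Decomposition of solenoidal vector charges into elementary solenoids and the structure of normal one-dimensional currents*, St. Petersburg Math. J. 5 (1994) 841.

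[17] L. Dyson, *Chronology protection in string theory*, hep-th/0302052.

[18] N. Drukker, *Supertube domain-walls and elimination of closed time-like curves in string theory*, hep-th/0404239.
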